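\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gate}{\operatorname{gate}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

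\title[The Schottky Problem for Iterated Periods]{The Schottky Problem for the Iterated Periods of a Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H42, 14H40; Secondary 14F35, 32C30}

\begin{abstract}
The iterated integrals of holomorphic 1-forms on a pointed compact Riemann surface satisfy shuffle relations and higher analogues of Riemann's period relations, and those of length $n$ are bounded by $R^n/n!$. We prove the converse. A matrix $\tau$ in the Siegel upper half space is a period matrix of a product of Jacobians if and only if it can be prolonged to a solution of these relations with such a bound. For indecomposable $\tau$ of size at least two we find all these solutions: up to conjugation they are the iterated periods of a marked Riemann surface.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ with a basepoint $p$, standard generators $\gamma_1,\ldots,\gamma_{2g}$ of $\pi_1(X,p)$ and normalized holomorphic 1-forms $\omega_1,\ldots,\omega_g$. We call the numbers
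\[
\int_{\gamma_j}\omega_{i_1}\cdots\omega_{i_n}
\]
the {\it iterated periods} of $(X,p)$. They are the purely holomorphic periods of the mixed Hodge structure (MHS) on the fundamental group. The relation among the $\gamma_j$ imposes infinitely many polynomial equations on them, the {\it higher period relations}. The first of these is the symmetry of the period matrix.

The next ones have been studied by Gunning, Jablow, and Poor and Yuen (\cite{Gun}, \cite{Jab}, \cite{PY}). Kaenders \cite{Kae} used them to find Riemann's constant in the MHS of a punctured surface. The theorems of Hain and Pulte (\cite{Hai}, \cite{Pul}), which Kaenders extended to punctured surfaces, address the Torelli problem for these data. Our subject is the Schottky problem: which systems of numbers occur?

We show that the known relations, together with the trivial estimate $R^n/n!$ for an integral of length $n$, force the existence of a Riemann surface. This gives, in every genus, a necessary and sufficient condition for a principally polarized abelian variety to be a product of Jacobians (see Theorem \ref{main}). The familiar characterizations either start from a curve in the abelian variety, as Matsusaka's does \cite{Mat}, or are conditions on the theta function, like those of Arbarello and De Concini, Shiota and Krichever (\cite{AD}, \cite{Shi}, \cite{Kri}). The present one uses only polynomial equations with integer coefficients and a growth condition. The price is an infinite number of auxiliary unknowns; we obtain no equations in theta constants.

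Finally we determine all solutions. The result is a {\it pointed Schottky theorem}, which identifies the Teichm\"uller space of pointed surfaces with an explicit set of solutions of the higher period relations (see Theorem \ref{pointed}). We know of no earlier converse to these relations.

\section{Higher Period Relations and the Jacobian Locus}\label{one}

Basic facts on iterated integrals can be found in \cite{Che} and \cite{Hai}, on currents in \cite{Fed}, and on Banach algebras and holomorphic approximation in \cite{Gam}. A {\it path} in a metric space is always a Lipschitz map from a compact interval.

Let $E=\C^r$, with its Euclidean norm, standard basis $x_1,\ldots,x_r$ and coordinates $z_1,\ldots,z_r$. We consider formal series $s=\sum_w s_wx_w$ in the noncommuting variables $x_i$, where $w$ runs through the words in $1,\ldots,r$. Such a series is {\it group-like} if $s_\emptyset=1$ and
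\begin{equation}\label{shuffle}
s_v\,s_w=s_{v\sh w}\qquad\text{for all words } v,w.
\end{equation}
Here $v\sh w$ is the sum of the shuffles of $v$ and $w$, and $w\mapsto s_w$ is extended linearly. Group-like series form a group; the inverse is obtained by reversing all words and changing the sign of the variables. We say that $s$ is {\it of exponential type} if, for some $R$,
\begin{equation}\label{growth}
|s_w|\le R^{|w|}\big/|w|!\qquad\text{for all words } w.
\end{equation}
Let $G$ be the group of group-like series of exponential type, and $e:G\to E$ the homomorphism that takes the linear term. The {\it Chen series} $S(\sigma)$ of a path $\sigma$ in $E$ has the coefficients $\int_\sigma dz_{i_1}\cdots dz_{i_n}$. It lies in $G$, and $S(\sigma\sigma')=S(\sigma)S(\sigma')$.

Let $\pi$ be the group with generators $\gamma_1,\ldots,\gamma_{2g}$ and the relation $\prod_{\nu=1}^g[\gamma_\nu,\gamma_{g+\nu}]=1$. For a symmetric $g\times g$ matrix $\tau$ with positive definite imaginary part, let $A_\tau$ be the principally polarized abelian variety $\C^g/(I,\tau)\Z^{2g}$.

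\begin{definition}
A {\it period system} over $\tau$ consists of group-like series $s^{1},\ldots,s^{2g}$ in $g$ variables whose linear terms are the columns of $(I,\tau)$ and which satisfy
\begin{equation}\label{relation}
[s^{1},s^{g+1}]\cdots[s^{g},s^{2g}]=1.
\end{equation}
We regard it as the homomorphism $\rho$ on $\pi$ with $\rho(\gamma_j)=s^j$. It is {\it of exponential type} if $\rho(\pi)\subset G$.
\end{definition}

The coefficients of \eqref{relation} are the higher period relations. Degree two gives $\tau=\tau^t$, and degree three gives the relations among holomorphic periods used in \cite{PY} and \cite{Kae}. The iterated periods of a marked pointed Riemann surface form a period system $\rho_{X,p}$ of exponential type. Our main result is the following converse.

\begin{theorem}\label{main}
There is a period system of exponential type over $\tau$ if and only if $A_\tau$ is a product of canonically polarized Jacobians.
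\end{theorem}

\begin{remark}\label{formal}
Without \eqref{growth} there is a period system over every $\tau$. Indeed, suppose that \eqref{relation} holds up to degree $n\ge2$. The error in degree $n+1$ is a Lie polynomial, so it can be written $-\sum_\nu[x_\nu,u_\nu]$ with Lie polynomials $u_\nu$ of degree $n$. Multiplying $s^{g+\nu}$ by $\exp u_\nu$ removes it. In particular, no Schottky relation can be obtained from \eqref{shuffle} and \eqref{relation} by elimination.
\end{remark}

Let $R_n(\tau)$ be the least $R$ for which \eqref{shuffle}, \eqref{growth} and \eqref{relation} can be satisfied in degrees $\le n$ with linear terms $(I,\tau)$. By the remark, the $R_n$ are finite. They form a nondecreasing sequence of semialgebraic functions on the Siegel upper half space. A diagonal argument turns Theorem \ref{main} into

\begin{corollary}
$A_\tau$ is a product of Jacobians if and only if $\sup_nR_n(\tau)<\infty$. \qed
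\end{corollary}

\subsection{Curves in a Complex Torus}

We deduce Theorem \ref{main} from a statement in which the torus is arbitrary and its dimension $r$ is unrelated to $g$.

\begin{theorem}\label{torus}
Let $A=E/\Lambda$ be a compact complex torus and $\rho:\pi\to G$ a homomorphism such that all $\lambda_j:=e(\rho(\gamma_j))$ lie in $\Lambda$. Then there are distinct irreducible curves $C_i\subset A$, of geometric genus $g_i$, and integers $n_i\neq0$ with
\[
\xi:=\sum\nolimits_{\nu=1}^g\lambda_\nu\wedge\lambda_{g+\nu}=\sum\nolimits_in_i[C_i]\ \text{ in } H_2(A,\Z)
\qquad\text{and}\qquad \sum\nolimits_ig_i\le g.
\]
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}:}
Given a period system of exponential type, apply Theorem \ref{torus} to $A=A_\tau$. Let $X_i$ be the normalization of $C_i$ and $Q_i$ its intersection form. Consider the morphism of Hodge structures
\[
\iota:H^1(A,\Z)\longrightarrow\bigoplus\nolimits_iH^1(X_i,\Z).
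\]
It pulls $\bigoplus n_iQ_i$ back to the polarization $Q(\alpha,\beta)=\langle\alpha\wedge\beta,\xi\rangle$, which is unimodular. Hence $\iota$ is injective. Since $\sum g_i\le g$, its image has finite index $k$, and taking determinants gives $1=k^2\prod n_i^{2g_i}$. A torus contains no rational curve, so $g_i\geq 1$. Thus $\iota$ is an isomorphism and $n_i=\pm1$. Choose a nonzero holomorphic 1-form $\omega$ on $A$ that vanishes on all $X_j$ with $j\ne i$. Both $\sqrt{-1}\,Q(\omega,\bar\omega)$ and $\sqrt{-1}\,Q_i(\omega,\bar\omega)$ are positive, whence $n_i=1$. So $A_\tau\cong\prod\Jac(X_i)$, with the polarizations.

Conversely, let $A_\tau\cong\prod\Jac(X_i)$. Map standard generators of the groups $\pi_1(X_i)$ to $A_\tau$ by the Abel-Jacobi maps and take their Chen series. These satisfy \eqref{relation}, and their linear terms form a symplectic basis of the lattice. Every element of $\mathrm{Sp}_{2g}(\Z)$ is induced by an automorphism of $\pi$, so we can arrange that this basis is $(I,\tau)$. \qed

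\medskip
The proof of Theorem \ref{torus} occupies the remainder of the section. We first realize the series $\rho(\gamma_j)$ by paths. The relation in $\pi$ then gives a loop in $E$ that bounds a holomorphic chain, and this chain closes up in $A$. The bound on the genus comes from a bilinear relation for the curve so obtained.

\subsection{Series of Exponential Type}

Give $E^{\otimes n}$ the projective norm. It is dual to the usual norm on complex multilinear forms, invariant under permutations, and satisfies $\|a\otimes b\|=\|a\|\|b\|$. For a group-like $s$ with homogeneous parts $s_n\in E^{\otimes n}$ put
\[
a_n(s):=n!\,\|s_n\|,\qquad \ell(s):=\sup\nolimits_{n\ge1}a_n(s)^{1/n}.
\]
Then $G=\{\ell<\infty\}$. We have $\ell(s^{-1})=\ell(s)$ and, by the binomial theorem, $\ell(st)\le\ell(s)+\ell(t)$. So $\dist(s,t):=\ell(s^{-1}t)$ is a left invariant metric on $G$. The sets $\{\ell\le R\}$ are compact for coefficientwise convergence, and $\ell(S(\sigma))$ is at most the length of $\sigma$. By \eqref{shuffle}, $s_m\otimes s_n$ is a sum of $\binom{m+n}{n}$ permutations of $s_{m+n}$. Therefore, as observed in \cite{CLN},
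\begin{equation}\label{super}
a_m(s)\,a_n(s)\le a_{m+n}(s).
\end{equation}

\begin{proposition}\label{PW}
Every $s\in G$ is the Chen series of a path in $E$ of length $\ell(s)$.
\end{proposition}

For real paths, questions of this kind were raised by Hambly and Lyons \cite{HL}; see Medwed \cite{Med} for the length and Schell \cite{Sch} for the existence of the path. We need the complex case, in which only holomorphic coordinates are integrated and a path can be moved along a complex curve without changing its series. We therefore give a proof. It rests on the existence of midpoints.

\begin{lemma}\label{mid}
For $s\in G$ there is an $h\in G$ with $\ell(h)=\ell(h^{-1}s)=\ell(s)/2$.
\end{lemma}

\pf
Let $l=\ell(s)>0$. Denote by $\cA$ the span of the words with the shuffle product. Its characters are the group-like series, and we view its elements as functions of such series. Likewise $F\in\cA\otimes\cA$ is a function $F(h,k)$ of two series. Its part $F_{m,n}$ of bidegree $(m,n)$ is a multilinear form in $m+n$ vectors. For $R\ge l$ put
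\[
\|F\|_R:=\sum_{m,n}\kappa_R(m,n)\,\|F_{m,n}\|,\qquad
\kappa_R(m,n):=\max_{0\le t\le R}\frac{t^m(R-t)^n}{m!\,n!}.
\]
This norm is submultiplicative, because
\[
\tbinom{m+m'}{m}\tbinom{n+n'}{n}\,\kappa_R(m+m',n+n')\le\kappa_R(m,n)\,\kappa_R(m',n').
\]
Let $B_R$ be the completion, a commutative Banach algebra. Averaging over $t$ for the lower bound and using the binomial theorem for the upper bound, we find
\begin{equation}\label{weights}
\frac{R^{N}}{(N+1)!}\le\kappa_R(m,n)\le\frac{R^N}{N!},\qquad N=m+n.
\end{equation}

The characters of $B_R$ are the pairs $(h,k)$ of group-like series with $\|h_m\|\|k_n\|\le\kappa_R(m,n)$ for all $m,n$. We claim that this condition is equivalent to $\ell(h)+\ell(k)\le R$. It clearly follows from that inequality. For the converse let $a=a_i(h)^{1/i}$ and $b=a_j(k)^{1/j}$, not both zero. By \eqref{super}, for multiples $m,n\geq 0$ of $ij$ and $\theta=m/(m+n)$ we have
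\[
a^\theta b^{1-\theta}\le R\,\theta^\theta(1-\theta)^{1-\theta}.
\]
Letting $\theta$ tend to $a/(a+b)$, or equal it if $ab=0$, gives $a+b\le R$. This proves the claim.

Let $I_R\subset B_R$ be the closed ideal generated by the functions $u(hk)-u(s)$, $u\in\cA$. By the claim, the spectrum of $B_R/I_R$ is
\[
M_R:=\{h\mid\ell(h)+\ell(h^{-1}s)\le R\},
\]
with the topology of coefficientwise convergence. Define derivations $D_i$ and linear forms $\mu_i$ on $\cA\otimes\cA$ by
\[
(D_iF)(h,k):=\frac{d}{dt}\Big|_{t=0}F\big(h\exp(tx_i),\exp(-tx_i)k\big),\qquad
\mu_i(v\otimes w):=s_{v\,i\,w}.
\]
Thus $D_i(v\otimes w)$ is the result of deleting a final $i$ from $v$, minus the result of deleting an initial $i$ from $w$. One checks on words that
\begin{equation}\label{stokes}
F(s,1)-F(1,s)=\sum\nolimits_i\mu_i(D_iF).
\end{equation}
By \eqref{weights}, $\mu_i$ is bounded on $B_l$, and $D_i$ is bounded from $B_R$ to $B_l$ when $R>l$. Since $D_i$ kills the generators of $I_R$, it maps $I_R$ into $I_l$. Moreover $\mu_i$ vanishes on $I_l$, by \eqref{shuffle} and the identity
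\[
u\sh(v\,i\,w)=\sum\nolimits_{u=u'u''}(u'\sh v)\,i\,(u''\sh w).
\]

Let $R>l$ and let $F\in B_R$ be idempotent modulo $I_R$. Then $(2F-1)D_iF\in I_l$ and $(2F-1)^2\equiv1$, so $D_iF\in I_l$. Now \eqref{stokes} gives $F(s,1)=F(1,s)$. By Shilov's idempotent theorem, no open and closed subset of $M_R$ separates $1$ from $s$. The same is then true of $M_l$, which is the decreasing intersection of the compact sets $M_R$. The closed sets $\{\ell(h)\le l/2\}$ and $\{\ell(h^{-1}s)\le l/2\}$ cover $M_l$ and contain $1$ and $s$ respectively. Hence they meet, and a common point is a midpoint. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{PW}:}
Repeated use of Lemma \ref{mid} gives an $\ell(s)$-Lipschitz map $c$ from the dyadic points of $[0,1]$ to $G$ with $c(0)=1$ and $c(1)=s$. Its composition with $e$ extends to a path $ec$ of length at most $\ell(s)$. It suffices to show that
\begin{equation}\label{lift}
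c(t)=c(0)\,S\big(ec|_{[0,t]}\big).
\end{equation}
Divide $[0,t]$ into $k=2^j$ equal parts and work modulo terms of degree $>n$. On each part, the increment of $c$ and the Chen series of $ec$ are $1+O(k^{-1})$. They have the same linear term and therefore differ by $O(k^{-2})$. So the two products differ by $O(k^{-1})$, and we let $k\to\infty$. \qed

\medskip
The last argument proves \eqref{lift} for every path $c$ in $G$. Thus the paths in $G$ are the lifts of the paths in $E$, lifting preserves length, and any two points of $G$ are joined by a geodesic. By \eqref{lift}, a word $w$, as a function on $G$, satisfies $d(wi)=w\,dz_i$ along every path. Consequently,
\begin{equation}\label{exact}
\text{for $u\in\cA$, the integral $\textstyle\int_cu\,dz_i$ depends only on the endpoints of $c$.}
\end{equation}

\subsection{Holomorphic Chains}

We quote three theorems. The first two extend Wermer's work \cite{Wer} on real analytic curves; see also \cite{Law}. A {\it holomorphic chain} is a locally finite integral combination of irreducible analytic curves, and $\widehat K$ denotes the polynomial hull of $K$.

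\begin{itemize}
\item[(A)] (Alexander \cite{Ale}.) If $K\subset\C^N$ is compact, connected and of finite length, then $\widehat K\setminus K$ is empty or an analytic subset of $\C^N\setminus K$ of pure dimension one.
\item[(D)] (Dinh \cite{Din}, Th\'eor\`eme 3.1.) Let $\sigma$ be a Lipschitz loop in $\C^N$ with image $K$. If $\int_\sigma\varphi=0$ for all polynomial holomorphic 1-forms $\varphi$, then there is a unique holomorphic chain $T$ in $\C^N\setminus K$, of finite mass and bounded support, with $\partial T=\sigma$ as currents in $\C^N$.
\item[(HS)] (Harvey and Shiffman \cite{HS}.) A closed, locally rectifiable integer current of bidimension $(1,1)$ on a complex manifold, whose support has three-dimensional Hausdorff measure zero, is a holomorphic chain.
\end{itemize}
Dinh treats closed rectifiable currents whose support has finite length and a tangent line almost everywhere. Compact subsets of a Lipschitz curve have this property.

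In the situation of (D), let $z$ be a linear form and $\zeta\notin z(K)$. The support of $T$ meets $\{z=\zeta\}$ in a compact analytic, hence finite, set. The residue theorem shows that the intersection cycle $T\cdot\{z=\zeta\}=\sum m_x\,x$ is determined by
\begin{equation}\label{residue}
\sum\nolimits_xm_xP(x)=\frac1{2\pi\sqrt{-1}}\int_\sigma\frac{P\,dz}{z-\zeta}
\qquad\text{for all polynomials } P.
\end{equation}

Let $e_n:G\to\C^{N_n}$ record the coefficients of the words of length $1,\ldots,n$, so that $e_1=e$. If $c$ is a loop in $G$, then (D) applies to $e_nc$ by \eqref{exact}. We call the resulting chain $T_n(c)$ and put $T(c):=T_1(c)$. Each $u\in\cA$ is a polynomial on $\C^{N_n}$ for large $n$.

\begin{lemma}\label{log}
Let $\Sigma$ be the image of a path in $G$, and let $u\in\cA$ have a continuous logarithm on a closed set $\Sigma'\subset\Sigma$. For large $n$, the function $u$ has no zero on any bounded analytic subset $W$ of $\C^{N_n}\setminus e_n(\Sigma)$ of pure dimension one with $\overline W\setminus W\subset e_n(\Sigma')$.
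\end{lemma}

\pf
The pairs $(x,y)$ of points of $\Sigma'$ with $u(x)=u(y)$ and $\log u(x)\ne\log u(y)$ form a compact set that misses the diagonal. For large $n$, the map $e_n$ separates all these pairs. Then $\log u$ descends to $e_n(\Sigma')$, and so $u$ has a logarithm near this set. On the normalization of $W$ it thus has a logarithm outside a compact set. By the argument principle it has no zeros. \qed

\medskip
The classical argument for rectifiable arcs in $\C^N$ now carries over to $G$.

\begin{lemma}\label{dense}
If $\Sigma$ is the image of an injective path in $G$, then $\cA$ is uniformly dense in the continuous functions on $\Sigma$.
\end{lemma}

\pf
Let $u\in\cA$ and $\zeta\notin u(\Sigma)$. Then $u-\zeta$ has a logarithm on the arc $\Sigma$. By (A) and Lemma \ref{log} it has no zero on the hull of $e_n(\Sigma)$ for large $n$. By the Oka-Weil theorem, $1/(u-\zeta)$ lies in the closure of $\cA$. As $u(\Sigma)$ has area zero, so does $\bar u$, by the Hartogs-Rosenthal theorem. Now apply the Stone-Weierstrass theorem. \qed

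\subsection{Leaves}

Fix a closed analytic subset $Z\subset E$ of pure dimension one. It is the common zero set of the entire functions vanishing on it. It is a deformation retract of a neighbourhood and, having no compact irreducible component, has the homotopy type of a graph.

\begin{definition}
A {\it leaf} over $Z$ is a maximal subset of $e^{-1}(Z)\subset G$ in which any two points are joined by a path.
\end{definition}

Distinct leaves are disjoint. We show that they lie in $G$ like the pieces of a tree-graded space in the sense of \cite{DS}. We shall use that the image of a path with distinct endpoints contains an injective path with the same endpoints and no greater length.

\begin{lemma}\label{convex}
Let $L$ be a leaf and $c$ a path in $G$.
\begin{enumerate}
\item If $c$ is injective and its endpoints lie in $L$, then $c$ lies in $L$.
\item The set $c^{-1}(L)$ is closed.
\item If $c^{-1}(L)$ consists of the two ends of the interval, then $c$ is a loop.
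\end{enumerate}
\end{lemma}

\pf
(i) Let $f$ be an entire function vanishing on $Z$. Compare $c$ with a path in $L$ having the same endpoints, and approximate $f$ by polynomials. Then \eqref{exact} gives $\int_cuf\,dz_i=0$ for all $u\in\cA$ and all $i$. By Lemma \ref{dense}, the measures $f\,dz_i$ vanish along $c$. So $ec$, and hence $c$, is locally constant where $f\neq0$. Since $c$ is injective, $f$ vanishes along $ec$.

(ii) Let $t_k\in c^{-1}(L)$ converge strictly monotonically to $t$. By (i), we can replace $c$ between $t_k$ and $t_{k+1}$ by a path in $L$ of constant speed and no greater length. Together these form a path in $e^{-1}(Z)$ ending at $c(t)$.

(iii) Otherwise the image of $c$ would contain an injective path contradicting (i). \qed

\medskip
This has two consequences. First, all paths from a point $x\in G$ to $L$ enter $L$ for the first time at the same point, which we call $\gate_L(x)$. Two points joined by a path missing $L$ have the same gate.

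Second, let $c$ be a loop that meets $L$, parametrized by a circle. The restrictions of $c$ to the closures of the intervals complementary to $c^{-1}(L)$ are loops. We call them the {\it excursions} from $L$; each meets $L$ in a single point. Making $c$ constant on all these intervals gives a loop $c_L$ in $L$. Almost everywhere, the derivative of $ec_L$ equals that of $ec$ on $c^{-1}(L)$ and vanishes elsewhere. Hence the lengths of the loops $c_L$ add up to at most the length of $c$.

The idea of the next lemma is due to Brudnyi \cite{Bru}; see \cite{BG} for a related use of polynomial convexity.

\begin{lemma}\label{null}
If $c$ is a loop in a leaf, then $ec$ is null-homotopic in $Z$.
\end{lemma}

\pf
Free groups are residually unipotent, so it suffices to show that every unipotent local system on $Z$ has trivial monodromy along $ec$. The hull of the image of $ec$ lies in $Z$. Hence it has a Stein neighbourhood to which the local system extends. There, by Cartan's Theorem B, the local system is given by a strictly triangular matrix of holomorphic 1-forms. By the Oka-Weil theorem, the off-diagonal entries of the monodromy are limits of sums of iterated integrals of polynomial 1-forms along $ec$. These are linear combinations of nonconstant coefficients of $S(ec)=1$, so they vanish. \qed

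\medskip
Let $\cL$ be a countable set of leaves and $\varpi$ a smooth matrix valued 1-form near $Z$. Along a path $c$ in $G$, we write $\one_\cL\varpi$ for the bounded measurable form that equals $(ec)^*\varpi$ while $c$ is in a leaf belonging to $\cL$, and is zero at all other times. Its {\it transport} is the final value of the solution of $dY=Y\cdot\one_\cL\varpi$ with initial value $1$.

\begin{proposition}\label{transport}
If $d\varpi+\varpi\wedge\varpi=0$, then the transport of $\one_\cL\varpi$ along every loop in $G$ is $1$.
\end{proposition}

\pf
Transport is continuous for the $L^1$-norm. So we may assume that $\cL$ is finite and use induction on its size. Let $L\in\cL$. We may assume that the loop $c$ meets $L$, and that it starts there. Along an excursion from $L$ the leaf $L$ contributes nothing, so the transport is $1$ by induction. Omitting finitely many excursions therefore does not change the transport along $c$, and by continuity we may omit all of them. What remains is the transport of the flat connection $\varpi$ along $ec_L$. This is $1$ by Lemma \ref{null}. \qed

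\subsection{A Bilinear Relation}\label{bilinear}

The following proof uses Lemma \ref{technical}, which we postpone to the next subsection.

\medskip
\noindent{\bf Proof of Theorem \ref{torus}:}
By Proposition \ref{PW} there are paths $c_j$ in $G$ from $1$ to $\rho(\gamma_j)$. Following the relator of $\pi$, we concatenate $4g$ translates of these paths and their reverses under $\rho(\pi)$ to a loop $c$. Each $c_j$ occurs twice, in opposite directions.

Let $\pr:E\to A$ be the projection and $D:=\pr_*T(c)$. Since $\pr_*(ec)=0$ as a current, $D$ is closed. By (HS), $D=\sum n_iC_i$ with finitely many irreducible curves $C_i$ and $n_i\ne0$. For constant 1-forms $\alpha,\beta$, Stokes' theorem and the quadratic term of a product of commutators give
\[
\int_D\alpha\wedge\beta=\int_{ec}\alpha\beta=\sum\nolimits_\nu\big(\alpha(\lambda_\nu)\beta(\lambda_{g+\nu})-\alpha(\lambda_{g+\nu})\beta(\lambda_\nu)\big).
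\]
So $D$ has the class $\xi$. If $D=0$ there is nothing more to prove.

Otherwise put $C:=\bigcup C_i$ and $Z:=\pr^{-1}(C)$. Left multiplication by $\rho(\pi)$ permutes the leaves over $Z$. Let $\cL$ consist of the leaves in which some $c_j$ spends a set of times of positive measure, and of their translates under $\rho(\pi)$. This set is countable, and $c_L$ is constant for any other leaf $L$ meeting $c$. For a closed 1-form $\alpha$ near $C$, pulled back to a neighbourhood of $Z$, put $\alpha_j:=\int_{c_j}\one_\cL\alpha$. We claim that any two such forms satisfy
\begin{equation}\label{bil}
\int_D\alpha\wedge\beta=\sum\nolimits_{\nu=1}^g\big(\alpha_\nu\beta_{g+\nu}-\alpha_{g+\nu}\beta_\nu\big).
\end{equation}

The forms $\one_\cL\alpha$ and $\one_\cL\beta$ are invariant under $\rho(\pi)$. So the commutator computation shows again that the right side of \eqref{bil} is the iterated integral $\int_c(\one_\cL\alpha)(\one_\cL\beta)$. As $H^2(Z,\R)=0$, there is a 1-form $\eta$ near $Z$ with $d\eta=\alpha\wedge\beta$. Apply Proposition \ref{transport} to
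\[
\varpi=\begin{pmatrix}0&\alpha&-\eta\\0&0&\beta\\0&0&0\end{pmatrix}.
\]
Together with Lemma \ref{technical}, this yields
\[
\int_c(\one_\cL\alpha)(\one_\cL\beta)=\int_c\one_\cL\eta=\sum_{L}\int_{ec_L}\eta
=\sum_{L}\int_{T(c_L)}\alpha\wedge\beta=\int_{T(c)|_Z}\alpha\wedge\beta.
\]
Since $\pr_*(T(c)|_Z)=D|_C=D$, this proves \eqref{bil}.

The right side of \eqref{bil} is a bilinear form of rank at most $2g$. Topologically, $C$ arises from its normalization by identifying finitely many points. So every class in the first cohomology of the normalization comes from a closed form near $C$. Hence the left side has rank $2\sum g_i$, and $\sum g_i\le g$. \qed

\subsection{A Technical Lemma}

Here $Z$ is again any closed analytic curve in $E$.

\begin{lemma}\label{technical}
Let $c$ be a loop in $G$, and let $L$ run through the leaves it meets. The chains $T(c_L)$ are supported in $Z$, their masses have a finite sum, and $\sum_LT(c_L)$ is the restriction $T(c)|_Z$ of $T(c)$ to $Z$.
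\end{lemma}

\pf
Let $B$ be an open ball containing the image $K$ of $ec$. By the maximum principle, $T(c_L)$ has compact support in $Z\cap B$. Let $m_L$ be its multiplicity function. Choose a linear form $z$ of norm one that is nonconstant on each irreducible component of $Z$; a generic one will do.

{\it Step 1: the masses.} For almost every $y$, the set $Z\cap B\cap\{\im z=y\}$ is a union of smooth arcs on which $\re z$ is strictly monotone. These arcs leave every compact subset of $B$. By slicing, the total variation of $m_L$ on them is at most the mass $\nu(y)$ of the slice of $ec_L$, and $\int\nu(y)\,dy$ is at most the length of $c_L$. So $|m_L|\le\nu(y)$ on these arcs. The number of sheets of $z$ on $Z\cap B$ is bounded. Hence $\int_Z|m_L|\,|dz\wedge d\bar z|$ is at most a constant, independent of $L$, times the length of $c_L$. Letting $z$ run through a basis gives the same kind of bound for the mass of $T(c_L)$. So the masses are summable.

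Now fix $\varepsilon>0$, and consider only numbers $\zeta$ at distance $>\varepsilon$ from $z(K)$. For a loop $b$ inside the image of $c$ put $N_\zeta(b):=T(b)\cdot\{z=\zeta\}$. If $b$ has diameter $<\varepsilon$, then $N_\zeta(b)=0$, since $T(b)$ is supported in the convex hull of $eb$.

{\it Step 2: if the image $\Sigma$ of $b$ meets every leaf in a set of diameter $<\varepsilon$, then $N_\zeta(b)$ has no point on $Z$, except for countably many $\zeta$.} Put $\Sigma':=\Sigma\cap e^{-1}(Z)$. In a compact connected metric space of finite length any two points are joined by a path (\cite{AT}, Section 4.4). So each component of $\Sigma'$ lies in a leaf and has diameter $<\varepsilon$. Hence $\Sigma'$ is a finite disjoint union of closed sets of diameter $<\varepsilon$, and $z-\zeta$ has a continuous logarithm on it.

Let $W_n$ be the union of the irreducible components of $T_n(b)$ that project into $Z$. Then $\overline W_n\setminus W_n\subset e_n(\Sigma')$. The other components have only countably many points over $Z$. We exclude the values of $z$ at these points, for all $n$. For any remaining $\zeta$, Lemma \ref{log} provides an $n$ for which $z-\zeta$ has no zero on $W_n$. Then $T_n(b)\cdot\{z=\zeta\}$ has no point over $Z$. By \eqref{residue} this cycle projects to $N_\zeta(b)$, which proves the assertion.

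{\it Step 3: cutting.} Only finitely many leaves $L_1,\ldots,L_k$ meet the image of $c$ in a set of diameter $\ge\varepsilon$, because the lengths of the $c_L$ are summable. Replace $c$ by its excursions from $L_1$, replace those that meet $L_2$ by their excursions from $L_2$, and so on. We end with countably many loops $b_i$ of finite total length. Each meets every $L_j$ in at most one point, so Step 2 applies to it. As currents, $ec=\sum_jec_{L_j}+\sum_ieb_i$. By \eqref{residue},
\[
N_\zeta(c)=\sum\nolimits_jN_\zeta(c_{L_j})+\sum\nolimits_iN_\zeta(b_i),
\]
and only finitely many terms are nonzero. Also $N_\zeta(c_L)=0$ for all other leaves $L$. Thus $N_\zeta(c)$ and $\sum_LN_\zeta(c_L)$ agree on $Z$, except for countably many $\zeta$.

Let $\varepsilon$ tend to zero. As $z(K)$ has area zero, the two cycles agree on $Z$ for almost every $\zeta$. So the multiplicity of $T(c)$ equals $\sum_Lm_L$ almost everywhere on $Z$. \qed

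\section{A Pointed Schottky Theorem for Iterated Periods}

Theorem \ref{main} describes the linear terms of a period system of exponential type. We now show that the higher terms come from the Riemann surface as well. Throughout this section $g\ge2$. We call $\tau$ {\it indecomposable} if $A_\tau$ is not a nontrivial product of principally polarized abelian varieties.

\subsection{The Periods of a Pointed Surface}\label{geometric}

Let $J$ be the augmentation ideal of $\Z\pi_1(X,p)$. By the theorem of Hain and Pulte (\cite{Hai}, \cite{Pul}), the ring $\Z\pi_1(X,p)/J^3$ with its MHS determines $X$ and leaves at most two possibilities for $p$, up to automorphisms. Poor and Yuen \cite{PY} showed that this MHS is determined by the iterated periods of length at most two. A description of the systems $\rho_{X,p}$ therefore also tells us which of these mixed Hodge structures occur.

We first look at the leaves that belong to a Riemann surface. Let $X\subset A_\tau=\Jac(X)$ be any translate of an Abel-Jacobi curve and $Z=\pr^{-1}(X)$. This is a connected smooth covering of $X$. Let $L$ be a leaf, $h\in L$ and $p=\pr(e(h))$. For a path $\sigma$ in $Z$ starting at $e(h)$, the point $hS(\sigma)\in L$ depends only on the homotopy class of $\sigma$. By Lemma \ref{null} it also determines this class. Thus $L$ is the universal covering of $X$, and $\rho_{X,p}$ is injective. The elements of $G$ that preserve $L$ and have linear term in the lattice form the group
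\begin{equation}\label{deck}
h\,\rho_{X,p}(\pi_1(X,p))\,h^{-1},
\end{equation}
and they act as the deck transformations. By Lemma \ref{convex} (i), geodesics of $G$ between points of $L$ stay in $L$. So $\dist$ restricts on $L$ to the Riemannian distance of the metric $\sum|\omega_i|^2$. In particular we obtain the exact growth of the iterated periods.

\begin{proposition}
For $\gamma\in\pi_1(X,p)$, the number $\ell(\rho_{X,p}(\gamma))$ is the length, for the metric $\sum|\omega_i|^2$, of the shortest loop at $p$ in the class $\gamma$. \qed
\end{proposition}

\subsection{A Pointed Schottky Theorem}

Conjugation by $G$ preserves the period systems of exponential type over $\tau$. Geometrically it moves the basepoint, possibly off the curve. To rule out the latter, we call $\rho$ {\it centred} if
\[
\inf_{\gamma,\gamma'\in\pi\setminus\{1\}}\Big(\ell(\rho(\gamma))+\ell(\rho(\gamma'))-\ell(\rho(\gamma\gamma'))\Big)=0.
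\]
A {\it marking} of $(X,p)$ is an isomorphism $\pi\to\pi_1(X,p)$ that respects the orientation. The isomorphism classes of marked pointed surfaces form the Teichm\"uller space $\mathcal T_{g,1}$.

\begin{theorem}\label{pointed}
Consider the period systems of exponential type over indecomposable matrices $\tau$.
\begin{enumerate}
\item Each of them is conjugate in $G$ to the system $\rho_{X,p}$ of a marked pointed Riemann surface.
\item The map $(X,p)\mapsto\rho_{X,p}$ is a bijection from $\mathcal T_{g,1}$ onto the set of those that are centred.
\end{enumerate}
\end{theorem}

\begin{corollary}
A matrix $\tau$ in the Siegel upper half space and numbers $q^j_{ik}$ are the period matrix and the quadratic periods $\int_{\gamma_j}\omega_i\omega_k$ of a marked pointed Riemann surface if and only if $\tau$ is indecomposable and the $q^j_{ik}$ are the quadratic coefficients of a centred period system of exponential type over $\tau$. \qed
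\end{corollary}

\noindent{\bf Proof of Theorem \ref{pointed}:}
Let $\rho$ be such a system, and keep the notation of \ref{bilinear}. Since $\tau$ is indecomposable, the proof of Theorem \ref{main} shows that $D$ is a single curve with multiplicity one, whose normalization has Jacobian $A_\tau$. So $D$ is a smooth Abel-Jacobi curve $X$, and \ref{geometric} applies to the leaves over $Z$. Let $\pi_L\subset\pi$ be the stabilizer of a leaf $L$.

{\it Step 1: $\rho$ is injective.} Let $U_n$ be the real Malcev completion of the $n$-step nilpotent quotient of $\pi_1(X)$, realized as a matrix group. Since $U_n$ is contractible, the canonical map $\pi_1(X)\to U_n$ is the monodromy of a smooth flat form $\varpi$ on $X$ with values in the Lie algebra of $U_n$. Pull $\varpi$ back to a tubular neighbourhood of $X$, and then to a neighbourhood of $Z$.

Let $\chi(\gamma)\in U_n$ be the transport of $\one_\cL\varpi$ along a path from $1$ to $\rho(\gamma)$. By Proposition \ref{transport} it depends only on $\rho(\gamma)$. Since $\one_\cL\varpi$ is invariant under $\rho(\pi)$, the map $\chi$ is a homomorphism. The components of $\varpi$ in the abelianization are closed forms $\alpha$ representing a basis of $H^1(X,\R)$. The corresponding components of $\chi(\gamma_j)$ are the numbers $\alpha_j$, and by \eqref{bil} they form an invertible matrix. So $\chi$ induces a surjection from the $n$-step real Malcev completion of $\pi$ to $U_n$. The two groups have the same dimension, so it is an isomorphism. Hence $\ker\rho$ dies in all these completions. As $\pi$ is residually torsion-free nilpotent \cite{Bau}, $\rho$ is injective.

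{\it Step 2: for some leaf $L$, the surface $X_L:=\rho(\pi_L)\backslash L$ is compact.} A leaf $L$ is bi-Lipschitz equivalent to the hyperbolic plane, with a constant that depends only on $X$. So $c_L$ bounds a unique compactly supported integral current $\widetilde T_L$ in $L$, whose mass is at most a constant times the length of $c_L$. (We put $\widetilde T_L=0$ if $c$ misses $L$.) Its image in $Z$ is $T(c_L)$, because $Z$ carries no nonzero compactly supported 2-cycle. By Lemma \ref{technical}, the images of all the $\widetilde T_L$ in $X$ add up to $[X]$.

Fix the orbit of a leaf $L$. The rule $\rho(\gamma)x\mapsto[x]$, for $x\in L$, defines a $\rho(\pi)$-invariant map from the union of the leaves $L'$ in this orbit to $X_L$. The images of the currents $\widetilde T_{L'}$ add up to a 2-current of finite mass on $X_L$. It is closed, since the contributions of the two occurrences of each $c_j$ to its boundary cancel. So it is a constant multiple of $[X_L]$. For some orbit this multiple is nonzero. Then the covering $X_L$ of $X$ has finite area and is compact.

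{\it Step 3: proof of (i).} For this leaf, $\pi_L\cong\pi_1(X_L)$ by Step 1. Subgroups of infinite index in $\pi$ are free, so $\pi_L$ has finite index. Suppose that the orbit of $L$ contains another leaf $L'$. All points of $L'$ have the same gate in $L$. This gate is fixed by the nontrivial group $\rho(\pi_L\cap\pi_{L'})$, which is impossible for left multiplications. Hence $\pi_L=\pi$. So $\rho(\pi)$ has finite index in the group \eqref{deck}. Both are surface groups of genus $g\ge2$, and therefore they are equal. We obtain an isomorphism $\pi\to\pi_1(X,p)$ under which $\rho=h\rho_{X,p}h^{-1}$. The linear terms show that the forms $dz_i|_X$ are normalized and, as $[X]=\xi$, that the orientation is respected.

{\it Step 4: $\rho$ is centred if and only if $1\in L$.} Suppose that $1\notin L$. Put $h:=\gate_L(1)$ and $\delta:=\ell(h)>0$. For $\gamma\ne1$ the gate of $\rho(\gamma)$ is $\rho(\gamma)h\neq h$. So a geodesic from $1$ to $\rho(\gamma)$ meets $L$, first at $h$ and last at $\rho(\gamma)h$. This gives
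\[
\ell(\rho(\gamma))=2\delta+\dist(h,\rho(\gamma)h).
\]
By the triangle inequality, the infimum in the definition of ``centred'' is at least $2\delta$.

Now suppose that $1\in L$. The curvature form of $\sum|\omega_i|^2$ is a negative multiple of the pullback of the Fubini-Study form under the canonical map. So $L$ is a complete simply connected surface of nonpositive curvature without flat strips. Take a geodesic line $\sigma$ in $L$ with $\sigma(0)=1$. Choose points $y_k^\pm\in\rho(\pi)$ at bounded distance from $\sigma(\pm k)$. By convexity, the segments from $y_k^-$ to $y_k^+$ stay at bounded distance from $\sigma$. A subsequence of them converges to a line parallel to $\sigma$, and by the flat strip theorem this line is $\sigma$. Along the subsequence,
\[
\dist(y_k^-,1)+\dist(1,y_k^+)-\dist(y_k^-,y_k^+)\longrightarrow0.
\]
Writing $y_k^-=\rho(\gamma)^{-1}$ and $y_k^+=\rho(\gamma')$, we see that $\rho$ is centred.

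{\it Step 5: proof of (ii).} The last argument applies to every $\rho_{X,p}$, with the leaf through $1$ over the Abel-Jacobi curve based at $p$. So these systems are centred. Conversely, if $\rho$ is centred, we can take $h=1$ in Step 3.

Finally, let two marked pointed surfaces have the same system $\rho$. Embed both in $A_\tau$ with the basepoint at $0$. By Lemma \ref{convex} (i), a geodesic from $1$ to $\rho(\gamma_1)$ projects into both curves. They therefore have infinitely many points in common and coincide. The markings agree because $\rho_{X,p}$ is injective. \qed

\end{document}
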